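\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\ps}[1]{[\![#1]\!]}

\begin{document}

\title[Finite Cohen--Macaulay type in mixed characteristic]
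{Hypersurfaces of finite Cohen--Macaulay type in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Auslander--Reiten quiver; finite Cohen--Macaulay type; matrix
factorization; mixed characteristic; simple singularity}
\subjclass[2020]{13C14, 13H10, 14B05, 16G70}

\begin{abstract}
Buchweitz, Greuel, and Schreyer proved that a hypersurface of finite CM-type
in a regular local ring is a simple singularity. We prove the converse for all
complete regular local rings with algebraically closed residue field, with no
restriction on dimension, ramification, or residue characteristic. More
generally, we determine all Gorenstein local rings of finite CM-type whose
residue field is perfect or of characteristic different from $2$. We also show
that their stable Auslander--Reiten quivers are those of explicit weighted
homogeneous hypersurfaces over the residue field.
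\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete Gorenstein local ring. It has \emph{finite CM-type} if
the indecomposable maximal Cohen--Macaulay (MCM) $R$-modules fall into finitely
many isomorphism classes. Herzog \cite{Her} showed that such a ring is a
hypersurface $S/(f)$ in a regular local ring $S$. For power series rings over
algebraically closed fields the possible equations have long been known:

\begin{thm*}[Buchweitz--Greuel--Schreyer \cite{BGS}, Kn\"orrer \cite{Kno},
Solberg \cite{Sol}, Greuel--Kr\"oning \cite{GK}]
Let $k$ be an algebraically closed field. A singular hypersurface
$k\ps{X_1,\ldots,X_n}/(f)$ has finite CM-type if and only if it is an ADE
singularity.
\end{thm*}

The first step in \cite{BGS} works over every regular local ring: if $S/(f)$
has finite CM-type, then $f$ is \emph{simple}, meaning that $f\in I^2$ holds
for only finitely many ideals $I$. It is natural to ask whether the converse,
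and with it the classification, extends to rings without a coefficient field.
In dimension one the rings of finite CM-type are known in all characteristics;
see \cite[chap.~4]{LW}. In dimension two, Carvajal-Rojas, Ma, Polstra, Schwede,
and Tucker \cite{CMPST}, continuing work of Lipman \cite{Lip}, found equations
and split regular covers for rational double points of mixed characteristic
$(0,p)$ with $p>5$.

In higher dimensions the classical proof writes $S=S'\ps{u,v}$ and $f=g+uv$
with $g\in S'$, and then applies Kn\"orrer periodicity. This is not available
in mixed characteristic. If $p\in(u,v)$, for example, then $S/(u,v)$ has
characteristic $p$ and admits no homomorphism to $S$.

We replace the reduction of dimension by a passage to an associated graded
ring. Our main result, Theorem~\ref{thm:main}, applies whenever the residue
field $k$ is perfect or has characteristic different from $2$. It says that
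$S/(f)$ has finite CM-type if and only if, for a suitable weighted filtration
of $S$, the initial form
\[
  f_0\in\gr S=k[X_1,\ldots,X_n]
\]
belongs to an explicit ADE list. For algebraically closed $k$ this happens
exactly when $f$ is simple. Moreover, $S/(f)$ and $k\ps{X_1,\ldots,X_n}/(f_0)$
have the same stable Auslander--Reiten quiver. The point of the proof is that
the stable endomorphism ring of a representation generator for $f_0$ can be
graded so as to live in an interval of length less than $\frac12\deg f_0$. All
obstructions to lifting modules, morphisms, and Auslander--Reiten sequences lie
outside this interval. Imperfect residue fields of characteristic $2$ are not
covered, and our list is incomplete for them; see Example~\ref{exa:two}.

Section~\ref{sec:main} contains the statement of the theorem. Sufficiency rests
on Sections~\ref{sec:graded} (on graded matrix factorizations) and
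\ref{sec:filtered} (on lifting them), and necessity on
Sections~\ref{sec:forms} (on the choice of weights) and \ref{sec:infinite} (on
families of modules). The proof is completed in Section~\ref{sec:proof}, and
Section~\ref{sec:examples} gives examples.

The closest earlier work is a preprint of Svoray \cite{Svo}. It gives an
ADE-type classification of hypersurfaces in complete regular local rings by
their CM-type, mixed characteristic included, and a generalization of
Kn\"orrer's double branched cover. For algebraically closed residue fields of
odd characteristic, Theorem~\ref{thm:main} overlaps with that classification.
Our argument neither splits off squares over $S$ nor uses covers of $S$. This
is what lets it include residue characteristic $2$ and residue fields that are
not algebraically closed, and identify the Auslander--Reiten quiver.

\section{Formulation of the Main Theorem}
\label{sec:main}

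\begin{stp}
We fix a complete regular local ring $(S,\m,k)$ of dimension $n\geqslant1$ and
an element $0\ne f\in\m^2$, and we set $R=S/(f)$.
\end{stp}

\begin{dfn}
A \emph{weighting} of $S$ is a regular system of parameters $x_1,\ldots,x_n$
together with rational weights $0<w_i\leqslant\frac12$. Its \emph{defect} is
\[
  \delta=\textstyle\sum_{i=1}^n\big(\frac12-w_i\big).
\]
Let $S_{\geqslant a}$ and $S_{>a}$ be the ideals generated by the monomials in
the $x_i$ of weight at least $a$ and greater than $a$, respectively. This
filtration is complete, and
\[
  \gr S=\textstyle\bigoplus_a S_{\geqslant a}/S_{>a}=k[X_1,\ldots,X_n],
  \qquad \deg X_i=w_i .
\]
Indeed, choose $e$ with all $ew_i$ integral and adjoin to $S$ an $ew_i$'th root
of each $x_i$. The result is a regular local ring, and the monomials of weight
$a$ are linearly independent in degree $ea$ of its usual associated graded
ring. If $f\in S_{\geqslant1}$, then its class $f_0$ in
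$S_{\geqslant1}/S_{>1}$ is called the \emph{initial form} of $f$. Classes of
parameters are denoted by the corresponding capital letters.
\end{dfn}

\begin{ipg}
\label{quad}
A quadratic form over $k$ is \emph{nonsingular} if the origin is the only
common zero over $\bar k$ of the form and its partial derivatives. The form in
no variables is nonsingular. If $k$ is perfect or $\chr k\ne2$, then these
common zeros always form a linear subspace defined over $k$. Every quadratic
form then becomes, after a linear change of variables, a nonsingular form in
some of the variables.
\end{ipg}

\begin{dfn}
\label{dfn:ADE}
We say that $f$ is \emph{of ADE type} if there is a weighting such that
$f\in S_{\geqslant1}$ and $f_0$ appears in the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{llll}
\text{type} & f_0 & \text{weights of }X,Y & \\ \hline
A_1 & q(Z) & & \\
A_{N-1} & q(Z)+aX^N & \frac1N & N\geqslant3\text{ odd}\\
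A_{N-1} & Q(Z,X^{N/2}) & \frac1N & N\geqslant4\text{ even}\\
D_4 & q(Z)+C(X,Y) & \frac13,\ \frac13 & \\
D_{N+1} & Q(Z,Y^{N/2})+X^2Y & \frac{N-1}{2N},\ \frac1N
  & N\geqslant4\text{ even}\\
D_{N+1} & q(Z)+Y\,B(X,Y^{(N-1)/2}) & \frac{N-1}{2N},\ \frac1N
  & N\geqslant5\text{ odd}\\
E_6 & Q(Z,Y^2)+aX^3 & \frac13,\ \frac14 & \\
E_7 & q(Z)+aX^3+bXY^3 & \frac13,\ \frac29 & \\
E_8 & q(Z)+aX^3+bY^5 & \frac13,\ \frac15 &
\end{array}
\]
Here $Z$ is the possibly empty list of all remaining variables, each of weight
$\frac12$, and $a,b\in k^*$. The forms $q(Z)$, $Q(Z,U)$, $Q(Z,0)$, and $B(X,U)$
are nonsingular quadratic forms, $B(X,0)=X^2$, and $C$ is a cubic form that is
square-free in $k[X,Y]$. In every row $\delta=\frac12-\frac1h$, where $h$ is
the Coxeter number of the type.
\end{dfn}

\begin{thm}
\label{thm:main}
Assume that $k$ is perfect or that $\chr k\ne2$. The following conditions are
equivalent.
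\begin{enumerate}
\item[(i)] $R$ has finite CM-type.
\item[(ii)] $f$ is of ADE type.
\end{enumerate}
If $k$ is algebraically closed, then they are also equivalent to:
\begin{enumerate}
\item[(iii)] There are only finitely many ideals $I$ of $S$ with $f\in I^2$.
\end{enumerate}
Suppose that \textup{(ii)} holds, and set $R_0=k\ps{X_1,\ldots,X_n}/(f_0)$.
Then there is a bijection between the non-free indecomposable MCM modules over
$R$ and over $R_0$ that identifies the stable Auslander--Reiten quivers and
preserves the lengths of stable Hom modules.
\end{thm}

\begin{cor}
\label{cor:Gor}
Let $A$ be a Gorenstein local ring whose residue field is perfect or of
characteristic different from $2$. Then $A$ has finite CM-type if and only if
$A$ is regular or $\widehat A\cong S/(f)$ with $f$ of ADE type.
\end{cor}

Both results are proved in Section~\ref{sec:proof}.

\section{Graded Matrix Factorizations}
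\label{sec:graded}

In this section and the next one, the field $k$ is arbitrary.

\begin{ipg}
A \emph{matrix factorization} of an element $g$ of a commutative ring is a
finitely generated free $\mathbb Z/2$-graded module $F$ with an odd
endomorphism $d$ such that $d^2=g$. The module $\Hom(F,G)$ has the differential
$\partial\varphi=d\varphi-(-1)^{|\varphi|}\varphi d$. Its homology is written
$\HH(F,G)=\HH^0(F,G)\oplus\HH^1(F,G)$, with superscripts read modulo $2$. Let
$\Pi F$ be $F$ with the parity reversed and $d$ negated. The \emph{homotopy
category} has morphism groups $\HH^0(F,G)$. For $f\in S$ it is equivalent to
the stable category of MCM $R$-modules, by Eisenbud \cite{Eis}, and the same
holds in the graded case.
\end{ipg}

\begin{stp}
\label{stp:graded}
Let $P=k[X_1,\ldots,X_n]$ have rational weights $0<w_i\leqslant\frac12$, and
let $f_0\in P$ be non-zero and homogeneous of degree $1$. We assume:
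\begin{enumerate}
\item $\delta<\frac12$.
\item $R_0=k\ps{X_1,\ldots,X_n}/(f_0)$ has finite CM-type.
\end{enumerate}
Set $\eta=\frac12(\frac12-\delta)>0$.

A \emph{graded factorization} is a matrix factorization of $f_0$ on a
$\mathbb Q$-graded free $P$-module such that $d$ has degree $\frac12$. We write
$\HH(F,G)_a$ for the classes of degree $a$, and $F\sh s$ for $F$ with all
degrees raised by $s$. Let $\cT$ be the category of graded factorizations with
morphism groups $\HH^0(F,G)_0$. It is a non-zero Krull--Schmidt triangulated
category with suspension $\Pi\sh{-\frac12}$, and
\[
  \HH^i(F,G)_a=\Hom_\cT(F,\Pi^iG\sh{-a}).
\]
\end{stp}

\begin{ipg}
\label{serre}
By Auslander \cite{Aus}, the ring $R_0$ is an isolated singularity, so the
spaces $\HH(F,G)$ are finite dimensional. The ring $P/(f_0)$ has dimension
$n-1$ and $a$-invariant $1-\sum w_i$. Graded Auslander--Reiten duality
\cite{ARgr,IT} therefore says that $\cT$ has as Serre functor the $(n-2)$'nd
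power of the suspension followed by $\sh{\sum w_i-1}$. This functor is
$\Pi^n\sh{-\delta}$, so
\begin{equation}
\label{eq:serre}
  \HH^i(F,G)_a\cong\Hom_k\big(\HH^{i+n}(G,F)_{\delta-a},k\big).
\end{equation}
Hence every indecomposable $F$ in $\cT$ has an Auslander--Reiten triangle
\begin{equation}
\label{eq:AR}
  \tau F\longrightarrow E\longrightarrow F
  \stackrel{\omega}{\longrightarrow}\Pi^nF\sh{-\delta},
  \qquad \tau F=\Pi^{n+1}F\sh{2\eta}.
\end{equation}
We use the standard relations between such triangles and irreducible
morphisms; see \cite[I.4]{Hap}. In particular, there is an irreducible morphism
$G\to F$ between indecomposables if and only if $G$ is a summand of $E$, if and
only if there is an irreducible morphism $\tau F\to G$.
\end{ipg}

\begin{lem}
\label{lem:finite}
Up to the shifts $\sh s$, the category $\cT$ has only finitely many
indecomposable objects. There is an integer $L$ such that every composite of
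$L$ non-isomorphisms between indecomposable objects of $\cT$ is zero.
\end{lem}

\begin{proof}
Let $F_1,\ldots,F_t$ be indecomposable and pairwise non-isomorphic up to shift.
In the finite dimensional algebra $\Lambda=\bigoplus_{i,j}\HH^0(F_i,F_j)$, the
homogeneous non-isomorphisms span an ideal. It is spanned by nilpotent
elements, hence nilpotent, and the quotient is a product of $t$ division rings.
Now $\Lambda$ is also the stable endomorphism ring of the sum of the
$R_0$-modules obtained by completing the $F_i$. These are therefore
indecomposable and pairwise non-isomorphic in the stable category, which bounds
$t$. Taking $t$ maximal gives the second assertion.
\end{proof}

A \emph{path} of length $r$ is a sequence $F_0\to\cdots\to F_r$ of irreducible
morphisms between indecomposables. It is \emph{sectional} if
$F_{i-1}\not\cong\tau F_{i+1}$ for $0<i<r$. The next lemma is the triangulated
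version of a result of Bautista and Smal{\o} \cite{BS}, with the usual proof.

\begin{lem}
\label{lem:sectional}
The composite of a sectional path in $\cT$ is non-zero.
\end{lem}

\begin{proof}
Let $\alpha_i\colon F_{i-1}\to F_i$ be the morphisms, and set
$g_i=\alpha_i\cdots\alpha_1$. We claim that whenever
$(\alpha_i,\beta)\colon F_{i-1}\oplus E'\to F_i$ is minimal right almost split,
$g_i$ does not factor through $\beta$. For $i=1$ this follows from minimality.

Assume the claim for $i$. Let $(\alpha_{i+1},\beta)$ be minimal right almost
split, and suppose that $\alpha_{i+1}g_i=\beta u$. Then $(g_i,-u)$ factors
through $\tau F_{i+1}\to F_i\oplus E'$, so $g_i$ factors through an irreducible
morphism $\sigma\colon\tau F_{i+1}\to F_i$. As
$\tau F_{i+1}\not\cong F_{i-1}$, the pair $(\alpha_i,\sigma)$ extends to a
minimal right almost split morphism. This contradicts the claim for $i$.
\end{proof}

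The function $\mu$ below plays the role of the phase that Kajiura, Saito, and
Takahashi \cite{KST} attach to graded factorizations of complex ADE
polynomials.

\begin{prp}
\label{prp:phase}
There is a $\mathbb Q$-valued function $\mu$ on the isomorphism classes of
indecomposable objects of $\cT$ with the following properties.
\begin{enumerate}
\item[(a)] $\mu(F\sh s)=\mu(F)+s$ and $\mu(\Pi F)=\mu(F)$.
\item[(b)] If there is an irreducible morphism $F\to G$, then
$\mu(F)=\mu(G)+\eta$.
\item[(c)] If $\mu(F)=\mu(G)=0$, then $\HH(F,G)_a=0$ for $a\notin[0,\delta]$,
and every non-zero element of $\HH^0(F,G)_0$ is an isomorphism.
\end{enumerate}
\end{prp}

\begin{proof}
As $\HH(F,F)$ is finite dimensional, $F\sh s$ can be isomorphic to $F$ or to
$\Pi F$ only for $s=0$. So we may choose a function $\mu$ satisfying (a), and
then $\mu(\tau F)=\mu(F)+2\eta$. Define the \emph{excess} of a path
$F_0\to\cdots\to F_r$ to be
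\[
  \mu(F_0)-\mu(F_r)-r\eta .
\]

We first show that the excess is bounded. If $F_{i-1}\cong\tau F_{i+1}$, apply
$\tau^{-1}$ to the segment $F_0\to\cdots\to F_{i-1}$ and join it to the segment
starting at $F_{i+1}$. This gives a path of length $r-2$ with the same excess.
It is therefore enough to consider sectional paths. For these,
Lemmas~\ref{lem:finite} and \ref{lem:sectional} give $r<L$ and
$\Hom_\cT(F_0,F_r)\ne0$. The latter condition leaves finitely many values for
$\mu(F_0)-\mu(F_r)$, because there are finitely many indecomposables up to
shift and each $\HH(F,G)$ is finite dimensional.

Call $F$ and $G$ \emph{similar} if $G$ is isomorphic to a shift of $F$ or of
$\Pi F$. By (a), shifts and $\Pi$ preserve the excess. A path with similar
endpoints can thus be concatenated with translates of itself any number of
times, so its excess is zero. Furthermore, for each irreducible morphism
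$F\to G$ there is an irreducible morphism $\tau G\to F$ of opposite excess, and
$\tau G$ is similar to $G$. It follows that there is a function $\nu$ on
similarity classes such that each irreducible morphism $F\to G$ has excess
$\nu(F)-\nu(G)$. Replacing $\mu$ by $\mu-\nu$ gives (a) and (b).

By Lemma~\ref{lem:finite}, a non-zero non-isomorphism $F\to G$ between
indecomposables is a sum of composites of paths of positive length. Thus
$\mu(F)>\mu(G)$. This proves the statements in (c) about degrees $a\leqslant0$,
and \eqref{eq:serre} gives the vanishing for $a>\delta$.
\end{proof}

\begin{dfn}
We fix such a function $\mu$. A graded factorization is \emph{pure} if it is
isomorphic in $\cT$ to a finite direct sum of indecomposables with $\mu=0$.
\end{dfn}

\section{Filtered Matrix Factorizations}
\label{sec:filtered}

In this section $S$ has a weighting such that $f\in S_{\geqslant1}$, and such
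that $P=\gr S$ and the initial form $f_0$ satisfy the assumptions in
Setup~\ref{stp:graded}.

\begin{ipg}
Consider free $S$-modules of finite rank whose basis elements carry rational
degrees. A homomorphism has \emph{order} $\geqslant a$ if its matrix entry from
a basis element of degree $u$ to one of degree $v$ always lies in
$S_{\geqslant a+u-v}$. On each Hom module this gives a complete, exhaustive
filtration with a discrete set of jumps. Its associated graded module is the
Hom module of the associated graded $P$-modules.

A \emph{filtered factorization} is a matrix factorization $F$ of $f$ on such a
module, with $d$ of order $\geqslant\frac12$. Then $\gr F$ is a graded
factorization of $f_0$, and we call $F$ a \emph{lift} of $\gr F$. Let
$\HH(F,G)_{\geqslant a}$ consist of the classes of cycles of order
$\geqslant a$, and define $\HH(F,G)_{>a}$ in the same way.
\end{ipg}

\begin{lem}
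\label{lem:objects}
Every pure graded factorization has a lift.
\end{lem}

\begin{proof}
Let $(F,\bar d)$ be pure, and choose an odd matrix $d$ over $S$ of order
$\geqslant\frac12$ that induces $\bar d$. If $\theta=d^2-f$ is non-zero, then
it has order $a>1$. As $\theta$ commutes with $d$, its leading term is an even
cycle of degree $a>\delta$. By Proposition~\ref{prp:phase}(c), this term equals
$\bar d\bar\psi+\bar\psi\bar d$ for some odd $\bar\psi$ of degree $a-\frac12$.
Lift $\bar\psi$ to an odd matrix $\psi$. Then
\[
  (d-\psi)^2-f=\theta-(d\psi+\psi d)+\psi^2
\]
has order $>a$, since $2a-1>a$. Iterating, we get a sequence that converges to
the differential of a lift.
\end{proof}

\begin{lem}
\label{lem:maps}
Let $F$ and $G$ be lifts of pure graded factorizations. Then one has
$\HH(F,G)=\HH(F,G)_{\geqslant0}$ and $\HH(F,G)_{>\delta}=0$, and passage to
leading terms gives isomorphisms
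\[
  \HH(F,G)_{\geqslant a}/\HH(F,G)_{>a}\cong\HH(\gr F,\gr G)_a
\]
that respect parity and composition. If $\gr F\cong\gr G$ in $\cT$, then
$F\cong G$ in the homotopy category.
\end{lem}

\begin{proof}
If the leading term of a cycle is a boundary, then subtracting a boundary
raises the order of the cycle. By Proposition~\ref{prp:phase}(c), this applies
to all cycles whose order is outside $[0,\delta]$. Finitely many such steps
give the first equality, and a convergent series of them gives the second.

Let $0\leqslant a\leqslant\delta$. To see that the displayed map is well
defined, suppose that $\partial\psi$ has order $\geqslant a$. If $\psi$ has
order $b<a-\frac12$, then its leading term is a cycle. That cycle is a
boundary, as $b<\delta-\frac12<0$. So we can raise the order of $\psi$ without
changing $\partial\psi$. After finitely many steps $\psi$ has order
$\geqslant a-\frac12$, and then the term of degree $a$ of $\partial\psi$ is a
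boundary, as required.

The map is injective by the first sentence of the proof. For surjectivity, lift
a cycle of degree $a$ to a homomorphism $\varphi$ of order $\geqslant a$. If
$\partial\varphi\ne0$, then it has order $b>a+\frac12>\delta$. Its leading term
is then the boundary of an element of degree $b-\frac12>a$. Subtracting a lift
of this element from $\varphi$ raises $b$ and does not change the term of
degree $a$. In the limit we obtain a cycle.

Finally, mutually inverse isomorphisms between $\gr F$ and $\gr G$ lift to
morphisms whose composites are the identities modulo classes of positive order.
Such classes are nilpotent, so the lifted morphisms are isomorphisms.
\end{proof}

\begin{ipg}
\label{facts}
We need two known results about the hypersurface $R$. Neither of them requires
a coefficient field.
\begin{enumerate}
\item[(a)] Let $M$ be a non-free indecomposable MCM module that is locally free
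on the punctured spectrum. Every non-zero element of $\Ext^1_R(M,\tau M)$ that
is annihilated by the radical of $\End_R(M)$ represents the Auslander--Reiten
sequence ending in $M$; see \cite{Aus} and \cite[chap.~3]{Yos}. Here
$\tau M=\Omega^{2-\dim R}M$. If $M$ corresponds to the factorization $F$, then
$\Ext^1_R(M,\tau M)=\HH^n(F,F)$.
\item[(b)] If $M$ and $N$ are MCM modules with $\Ext^i_R(N,M)=0$ for all $i>0$,
then $M$ or $N$ is free; see Huneke and Wiegand \cite[thm.~1.9]{HW} and Avramov
and Buchweitz \cite{AB}.
\end{enumerate}
\end{ipg}

\begin{thm}
\label{thm:lift}
The ring $R$ has finite CM-type. There is a bijection between the non-free
indecomposable MCM modules over $R$ and over $R_0$ that identifies the stable
Auslander--Reiten quivers and preserves the lengths of stable Hom modules.
\end{thm}

\begin{proof}
Let $F_1,\ldots,F_t$ represent the indecomposable objects of $\cT$ with
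$\mu=0$; here $t\geqslant1$. Choose lifts $\tilde F_i$ by
Lemma~\ref{lem:objects}, and set
\[
  G=\tilde F_1\oplus\cdots\oplus\tilde F_t
  \qquad\text{and}\qquad \Gamma=\HH^0(G,G).
\]
By Lemma~\ref{lem:maps} and Proposition~\ref{prp:phase}(c), the ring $\Gamma$
has finite length, the ideal $\Gamma_{>0}$ is nilpotent, and
$\Gamma/\Gamma_{>0}$ is the product of the $t$ division rings $\End_\cT(F_i)$.
So $\Gamma_{>0}$ is the radical, and the $\tilde F_i$ are indecomposable and
pairwise non-isomorphic in the homotopy category. The corresponding modules are
locally free on the punctured spectrum, as their stable endomorphism rings have
finite length. By the last assertion of Lemma~\ref{lem:maps}, the functor $\Pi$
permutes the $\tilde F_i$ in the same way as it permutes the $F_i$.

Next we lift the Auslander--Reiten triangles. Let $E_i$ and
$\omega_i\in\HH^n(F_i,F_i)_\delta$ be the middle term and the connecting
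morphism of \eqref{eq:AR} for $F_i$. By Proposition~\ref{prp:phase}(b),
\[
  E_i\cong\textstyle\bigoplus_j F_j^{\,m_{ij}}\sh{\eta}
\]
for some integers $m_{ij}\geqslant0$. Lift $\omega_i$ to a cycle
$\tilde\omega_i\colon\tilde F_i\to\Pi^n\tilde F_i$ of order $\geqslant\delta$.
Its class is non-zero by Lemma~\ref{lem:maps}. It is annihilated by the
radical, since all classes of order $>\delta$ vanish. By \ref{facts}(a), it is
the connecting morphism of an Auslander--Reiten triangle
\[
  \Pi^{n+1}\tilde F_i\longrightarrow\tilde E_i\longrightarrow\tilde F_i
  \stackrel{\tilde\omega_i}{\longrightarrow}\Pi^n\tilde F_i .
\]
The mapping cone of $\tilde\omega_i$ is a filtered factorization on
$\Pi^n\tilde F_i\sh{-\delta}\oplus\Pi\tilde F_i\sh{-\frac12}$. It lifts the
cone of $\omega_i$, which is isomorphic to $\Pi E_i\sh{-\frac12}$. After a
shift of degrees, $\tilde E_i$ is thus a lift of a pure factorization
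isomorphic to $\bigoplus_jF_j^{\,m_{ij}}$. Lemma~\ref{lem:maps} gives
\begin{equation}
\label{eq:middle}
  \tilde E_i\cong\textstyle\bigoplus_j\tilde F_j^{\,m_{ij}} .
\end{equation}

We conclude with Auslander's argument for finite components. Suppose that $N$
is an indecomposable object of the homotopy category that is not isomorphic to
any $\tilde F_i$. Every morphism $N\to\tilde F_i$ factors through
$\tilde E_i\to\tilde F_i$. By \eqref{eq:middle}, this means that
$\HH^0(N,G)=\Gamma_{>0}\HH^0(N,G)$, and hence $\HH^0(N,G)=0$. As
$\Pi G\cong G$, we also have $\HH^1(N,G)=0$. This contradicts \ref{facts}(b).
So the $\tilde F_i$ are all the indecomposables, and $R$ has finite CM-type.

By \eqref{eq:middle} and Lemma~\ref{lem:maps}, the stable Auslander--Reiten
quiver and the lengths of the modules $\HH^0(\tilde F_i,\tilde F_j)$ are
determined by $\cT$. The same argument applies to $f_0\in k\ps{X_1,\ldots,X_n}$
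with the same category $\cT$, and this gives the bijection.
\end{proof}

\section{The Choice of Weights}
\label{sec:forms}

The case distinction below follows the one used by Arnold \cite{Arn} and in
\cite{BGS,GK}. Since we normalize only the initial form, no splitting lemma is
needed.

\begin{prp}
\label{prp:cases}
Assume that $k$ is perfect or that $\chr k\ne2$. If $f$ is not of ADE type,
then one of the following holds, where $z$ is a possibly empty list.
\begin{enumerate}
\item[(0)] There is a regular system of parameters $z,y$ with $f\in(z)^2$.
\item[(1)] There is a regular system of parameters $z,x,y,v$ such that $f$ is
congruent to a cubic form in $x,y,v$ modulo $J^2$, where $J=(z)+\m^2$.
\item[(2)] There is a regular system of parameters $z,x,y$ with $f\in J^2$,
where $J=(z)+\m^2$.
\item[(3)] There are a regular system of parameters $z,x,y$ and $a\in S$ with
$f\equiv ax^3$ modulo $J^2$, where $J=(z)+(x^2,xy,y^3)$.
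\end{enumerate}
\end{prp}

\begin{proof}
By \ref{quad}, there is a part $z=z_1,\ldots,z_r$ of a regular system of
parameters such that $f\equiv\tilde q(z)$ modulo $\m^3$, where $\tilde q$ lifts
a nonsingular form $q(Z)$. The $z_i$ will always have weight $\frac12$. If
$n=r$, then $f$ has type $A_1$. If $n-r\geqslant3$, name three of the other
parameters $x,y,v$ and add the rest to $z$; then (1) holds. For the two
remaining cases we use the following observation.
\begin{itemize}
\item[$(*)$] If $Q(Z,U)$ is a singular quadratic form with $Q(Z,0)=q(Z)$, then
$Q(Z,U)=q(Z-\lambda U)$ for some $\lambda\in k^r$.
\end{itemize}
Indeed, by \ref{quad} the form $Q$ has a non-zero singular vector over $k$, and
we can scale it to $(\lambda,1)$ because $q$ is nonsingular. When $U$ is the
class of a monomial $u$ of weight $\frac12$ in the other parameters, we then
replace $z$ by $z-\tilde\lambda u$ for a lift $\tilde\lambda$ of $\lambda$.
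This preserves the filtration and turns $Q(Z,U)$ into $q(Z)$.

\emph{The case $n-r=1$.} Give the last parameter $x$ the weight $\frac1N$,
starting with $N=3$, for which $f\in S_{\geqslant1}$. The initial form is
$q(Z)+aX^N$ with $a\in k$ if $N$ is odd. If $N$ is even, it is $Q(Z,X^{N/2})$
with $Q(Z,0)=q(Z)$. Since $f$ is not of ADE type, $a=0$ or $Q$ is singular. By
$(*)$ we may assume that $f_0=q(Z)$.

A monomial $x^j$ or $z_ix^j$ of weight $>1$ has $j\geqslant N+1$ or
$2j\geqslant N+1$, respectively. So $f\in S_{\geqslant1}$ still holds when $N$
is replaced by $N+1$, and we can repeat the argument indefinitely. At step $N$
we have $f\in(z)^2+\m^{\lfloor N/2\rfloor}$, and $z$ changes by elements of
$\m^{\lfloor N/2\rfloor}$. The parameters converge, and (0) holds in the limit.

\emph{The case $n-r=2$.} Give the last two parameters $x,y$ the weight
$\frac13$. Then $f_0=q(Z)+C(X,Y)$ for a cubic form $C$. If $C=0$, then (2)
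holds. Otherwise $C$ has a repeated factor, as $f$ is not of type $D_4$, and
this factor is linear. So we may assume that $C=X^2Y$, or that $C=aX^3$ with
$a\in k^*$.

Suppose that $C=X^2Y$. Assume inductively that $f_0=q(Z)+X^2Y$ for the weights
$\frac{N-1}{2N},\frac1N$; this holds for $N=3$. If $z_lx^iy^j$ has weight $>1$,
then $i(N-1)+2j\geqslant N+1$, so $iN+2j\geqslant N+1$. If $x^iy^j$ has weight
$>1$, then $i(N-1)+2j\geqslant2N+1$, so $iN+2j\geqslant2N+2$ (by parity, if
$i=0$). Hence $f\in S_{\geqslant1}$ still holds after $N$ is increased by one.
For the new value $N\geqslant4$, a list of the monomials of weight $1$ shows
that
\[
  f_0=\begin{cases}
    Q(Z,Y^{N/2})+X^2Y & \text{if $N$ is even,}\\
    q(Z)+Y\,B(X,Y^{(N-1)/2}) & \text{if $N$ is odd,}
  \end{cases}
\]
with $Q(Z,0)=q(Z)$ and $B(X,0)=X^2$. As $f$ is not of ADE type, $Q$ or $B$ is
singular. In the first case we apply $(*)$. In the second case
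$B=(X-\lambda U)^2$, and we replace $x$ by $x-\tilde\lambda y^{(N-1)/2}$. This
restores $f_0=q(Z)+X^2Y$. As before, the parameters converge, and at step $N$
we have $f\in(z,x)^2+\m^{\lfloor N/2\rfloor}$. In the limit $f\in(z,x)^2$,
which is (0).

Suppose that $C=aX^3$. For the weights $\frac13,\frac14$ we have
$f\in S_{\geqslant1}$ and $f_0=Q(Z,Y^2)+aX^3$. As $f$ is not of type $E_6$, we
may assume by $(*)$ that $f_0=q(Z)+aX^3$. Set
\[
  \mathfrak b=(x^2,xy,y^3)\qquad\text{and}\qquad
  \mathfrak a=(z)^2\m+(z)\mathfrak b+\mathfrak b^2 .
\]
Then $S_{>1}=\mathfrak a+(xy^3,y^5)$ and $\m\,(xy^3,y^5)\subseteq\mathfrak a$.
Consequently,
\[
  f\equiv\tilde q(z)+\tilde ax^3+bxy^3+b'y^5\pmod{\mathfrak a},
\]
where each of $b$ and $b'$ is a unit or zero. For the weights $\frac13,\frac29$
as well as for $\frac13,\frac15$, the generators of $\mathfrak b$ have weight
$>\frac12$, so $\mathfrak a\subseteq S_{>1}$. If $b\ne0$, then $f$ has type
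$E_7$. If $b=0$ and $b'\ne0$, then $f$ has type $E_8$. Thus $b=b'=0$, and (3)
holds.
\end{proof}

\section{Hypersurfaces of Infinite CM-Type}
\label{sec:infinite}

For a finite separable extension $k'$ of $k$, let $S'$ be the finite \'etale
local $S$-algebra with residue field $k'$. The next lemma is a variant of the
argument of \cite{BGS} which attaches a matrix factorization to each ideal $I$
with $f\in I^2$.

\begin{lem}
\label{lem:bound}
Assume that $R$ has finite CM-type. Let $J$ be an $\m$-primary ideal and let
$s\geqslant1$. Consider all pairs of $s\times s$ matrices $\varphi,\psi$ over
$S'$ such that
\[
  \varphi\psi=\psi\varphi=g\cdot1
  \qquad\text{for some } g\equiv f\pmod{J^2S'} .
\]
The number of isomorphism classes among the modules
$\Coker\varphi\otimes_{S'}S'/JS'$ is bounded independently of $k'$.
\end{lem}

\begin{proof}
If $(\varphi,\psi)$ factors $g$, then
\[
  \begin{pmatrix}\varphi&a\\-b&\psi\end{pmatrix}
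  \quad\text{and}\quad
  \begin{pmatrix}\psi&-a\\b&\varphi\end{pmatrix}
\]
factor $g+ab$. Write $f-g=\sum a_ib_i$ with $a_i,b_i\in JS'$ and iterate. We
obtain an MCM module $M$ over $R'=S'/(f)$ such that
$\Coker\varphi\otimes_{S'}S'/JS'$ is a direct summand of $M/JM$.

Let $G$ be the sum of the indecomposable MCM $R$-modules, and let $\ell$ be the
length of $G/JG$. As $R'$ is finite \'etale over $R$, the module $M$ is MCM
over $R$ and is a summand of $R'\otimes_RM$. So $M/JM$ belongs to
$\add(S'\otimes_SG/JG)$. This category has at most $\ell$ indecomposable
objects, and hence at most $(\ell+1)^s$ objects that are generated by $s$
elements.
\end{proof}

\begin{prp}
\label{prp:infinite}
In each of the cases \textup{(0)--(3)} of Proposition~\ref{prp:cases}, the ring
$R$ has infinite CM-type. If $k$ is algebraically closed, then in each case
there are infinitely many ideals $I$ with $f\in I^2$.
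\end{prp}

\begin{proof}
In case (0) the ring $R$ is not an isolated singularity, so it has infinite
CM-type by \cite{Aus}. The ideals $I=(z)+\m^j$ satisfy $f\in I^2$. In the other
cases we violate the bound in Lemma~\ref{lem:bound} by taking $k'$ large.

In case (2) take $\varphi=x-\lambda y$ and $\psi=0$. In case (3) take
$\varphi=x-\lambda y^2$ and $\psi=a\varphi^2$; this is allowed because
$x^2y^2$, $xy^4$, and $y^6$ lie in $J^2$. In both cases, elements
$\lambda\in S'$ with distinct residues give distinct ideals $I=JS'+(\varphi)$,
and hence non-isomorphic modules $S'/I$. Moreover, $f\in I^2$.

In case (1), let $C\in k[X,Y,V]$ be the reduction of the cubic form. As
$\m^4\subseteq J^2$, every lift of $C$ is congruent to $f$ modulo $J^2$. So any
square matrix of forms over $k'$ with determinant $C$, in which all terms of
the determinant are cubic, lifts to a matrix $\varphi$ as in
Lemma~\ref{lem:bound}, with $\psi$ its adjugate.

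Suppose first that $C$ has infinitely many zeros in
$\mathbb P^2(k^{\mathrm{sep}})$. This is always so if $k$ is algebraically
closed. For a zero over $k'$, cut out by linear forms $l_1,l_2$, write
$C=l_1q_1+l_2q_2$ and use the matrix
\[
  \begin{pmatrix}l_1&l_2\\-q_2&q_1\end{pmatrix}.
\]
The resulting module is $S'/I\oplus S'/JS'$, where $I$ is generated by $J$ and
lifts of $l_1,l_2$. Distinct zeros give distinct ideals, and $f\in I^2$.

Suppose now that $C$ has only finitely many such zeros. A geometrically reduced
curve has infinitely many points over $k^{\mathrm{sep}}$. So $C$ has no linear
factor over $k^{\mathrm{sep}}$; it is irreducible over that field and not
geometrically reduced. This forces $\chr k=3$ and
$C=\alpha X^3+\beta Y^3+\gamma V^3$. After a linear change of variables we have
$\alpha\beta\gamma\ne0$. For each $r_1\ne0$ in $k^{\mathrm{sep}}$, solving a
quadratic equation gives $r_2,r_3\in k^{\mathrm{sep}}$ with $r_1+r_2+r_3=0$ and
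$r_1r_2r_3=\alpha\beta\gamma$. The following matrix is a variant of the
classical Moore matrix of a Hesse cubic:
\[
  XA_0+YA_1+VA_2=
  \begin{pmatrix}
    \alpha X&\beta Y&r_1V\\
    \beta^{-1}r_2V&X&Y\\
    Y&\alpha^{-1}r_3V&X
  \end{pmatrix}.
\]
Its determinant is
$\alpha X^3+\beta Y^3+(\alpha\beta)^{-1}r_1r_2r_3V^3-(r_1+r_2+r_3)XYV=C$.
Since $A_0$ is invertible, it gives a minimal presentation of its cokernel over
$S'/JS'$. The cokernel thus determines $(A_0,A_1,A_2)$ up to simultaneous row
and column operations over $k'$. Hence it determines the eigenvalues
$r_1/\alpha$, $r_2/\alpha$, $r_3/\alpha$ of $A_0^{-1}A_1A_0^{-1}A_2$. So we
again get arbitrarily many isomorphism classes.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

It remains to check that the forms in Definition~\ref{dfn:ADE} satisfy the
assumptions in Setup~\ref{stp:graded}. Here we rely on the equicharacteristic
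theory.

\begin{lem}
\label{lem:model}
Assume that $k$ is perfect or that $\chr k\ne2$. For every form $f_0$ in
Definition~\ref{dfn:ADE}, the ring $R_0=k\ps{X_1,\ldots,X_n}/(f_0)$ has finite
CM-type.
\end{lem}

\begin{proof}
For $n=1$ this is clear, so let $n\geqslant2$. We first leave aside type $D_4$
with a cubic $C$ that has a multiple root over $\bar k$, and we normalize the
forms over $\bar k$.

If $\chr k\ne2$, a linear change of $Z$, a substitution $Z\mapsto Z+\lambda U$,
and a scaling of $U$ turn $q$ and $Q$ into sums of squares. If $\chr k=2$, let
$h$ denote a sum of products $Z_iZ_{i+1}$ in disjoint variables. Then the same
operations give
\[
  q=h,\quad Q=h+U^2\qquad\text{or}\qquad
  q=h+Z_1^2,\quad Q=h+Z_1^2+Z_1U,
\]
according as the number of variables $Z$ is even or odd. The form $B$ is
treated like $Q$, the cubic $C$ becomes $X^2Y+XY^2$, and $a,b$ can be scaled to
$1$. The results are the weighted homogeneous ADE equations, which define rings
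of finite CM-type over $\bar k$ by \cite{Kno,Sol,GK}. Finite CM-type descends
along flat local homomorphisms with Cohen--Macaulay closed fibre
\cite[thm.~10.1]{LW}, so $R_0$ has finite CM-type.

In the case left aside, $\chr k=3$ and $C$ is irreducible. The domain
$A=k\ps{X,Y}/(C)$ has normalization $\bar A=K\ps Y$ with $[K:k]=3$. Thus
$\bar A$ is generated by three elements over $A$, and $\m_A\bar A/\m_A$ has
length one. So $A$ satisfies the Drozd--Ro\u{\i}ter conditions and has finite
CM-type; see \cite[chap.~4]{LW}. We diagonalize $q$ and add one term $aZ^2$ at
a time, following Kn\"orrer \cite{Kno}. The new variable $Z$ is a unit multiple
of a partial derivative, so it annihilates the stable category. Every non-free
indecomposable MCM module $N$ is therefore a summand of $\Omega(N/ZN)$, and
$N/ZN$ is MCM over the previous ring. Hence each step preserves finite CM-type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
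Suppose that (ii) holds. Then $\delta<\frac12$, and $R_0$ has finite CM-type by
Lemma~\ref{lem:model}. Theorem~\ref{thm:lift} gives (i), as well as the
comparison of $R$ with $R_0$. If (ii) fails, then Propositions~\ref{prp:cases}
and \ref{prp:infinite} show that (i) fails, and that (iii) fails when $k$ is
algebraically closed. Finally, (i) implies (iii) by \cite{BGS}; see also
\cite[chap.~9]{LW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Gor}]
A Cohen--Macaulay local ring has finite CM-type if and only if its completion
does. This is due to Leuschke and Wiegand for excellent rings
\cite[chap.~10]{LW}, and to Dey, Kimura, Liu, and Otake \cite{DKLO} in general.
A complete Gorenstein local ring of finite CM-type is a hypersurface by
\cite{Her}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}
\label{sec:examples}

The first example shows that the position of $p$ in $S$ has no effect on the
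stable Auslander--Reiten quiver.

\begin{exa}
Let $k$ be algebraically closed of characteristic $p>0$, with $p=2$ allowed,
and let $W$ be its ring of Witt vectors. For any $g\in(x,y,z,u,v)$ the ring
$S=W\ps{x,y,z,u,v}/(p-g)$ is regular with parameters $x,y,z,u,v$. By
Theorem~\ref{thm:main}, the four-dimensional ring
\[
  R=S/(uv+z^2+x^3+y^5)
\]
has the same stable Auslander--Reiten quiver as the hypersurface with this
equation over $k$. By periodicity \cite{Kno,Sol} and \cite{ARrdp}, the ring $R$
therefore has exactly eight non-free indecomposable MCM modules, and the quiver
is the double of the Dynkin diagram $E_8$.
\end{exa}

\begin{exa}
Let $S$ be the completion of $\mathbb Z[t,x,y]$ at the prime ideal $(3,x,y)$,
so that $k=\mathbb F_3(t)$, and let $f=9+x^3+ty^3$. With $z=3$ the initial form
is $Z^2+X^3+tY^3$, which has type $D_4$. So $R$ has finite CM-type. After
adjoining a cube root $\theta$ of $t$, one has $f\in(3,x+\theta y)^2$, and the
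singularity is no longer isolated. Thus condition (ii) cannot be tested over
$\bar k$.
\end{exa}

The last two examples concern the hypotheses on $k$ in Theorem~\ref{thm:main}.

\begin{exa}
Let $f=x^4+y^4\in\mathbb F_5\ps{x,y}$. An ideal $I$ with $f\in I^2$ contains
the partial derivatives of $f$, so it contains the ideal $(x^3,y^3)$, which has
finite index. Hence (iii) holds. But $R$ has infinite CM-type by case (2) of
Proposition~\ref{prp:infinite}.
\end{exa}

\begin{exa}
\label{exa:two}
Let $\chr k=2$ and let $a\in k$ be a non-square. The ring
$k\ps{x,y}/(x^2+ay^2)$ is a one-dimensional complete domain of multiplicity
two, so it has finite CM-type by \cite[chap.~4]{LW}. It is not of ADE type,
since no linear change of variables turns $X^2+aY^2$ into a nonsingular form in
some of the variables. So the list in Definition~\ref{dfn:ADE} is incomplete
over every imperfect field of characteristic $2$, although
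Theorem~\ref{thm:lift} remains valid there.
\end{exa}

\begin{thebibliography}{99}

\bibitem{Arn}
V.~I. Arnold, \emph{Normal forms for functions near degenerate critical points,
the Weyl groups of $A_k$, $D_k$, $E_k$ and Lagrangian singularities}, Funct.
Anal. Appl. \textbf{6} (1972), 254--272.

\bibitem{Aus}
M. Auslander, \emph{Isolated singularities and existence of almost split
sequences}, Representation theory II (Ottawa, 1984), Lecture Notes in Math.,
vol. 1178, Springer, 1986, pp.~194--242.

\bibitem{ARrdp}
M. Auslander and I. Reiten, \emph{Almost split sequences for rational double
points}, Trans. Amer. Math. Soc. \textbf{302} (1987), 87--97.

\bibitem{ARgr}
M. Auslander and I. Reiten, \emph{Almost split sequences for $\mathbb Z$-graded
rings}, Singularities, representation of algebras, and vector bundles
(Lambrecht, 1985), Lecture Notes in Math., vol. 1273, Springer, 1987,
pp.~232--243.

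\bibitem{AB}
L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over
complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{BS}
R. Bautista and S.~O. Smal{\o}, \emph{Nonexistent cycles}, Comm. Algebra
\textbf{11} (1983), 1755--1767.

\bibitem{BGS}
R.-O. Buchweitz, G.-M. Greuel, and F.-O. Schreyer, \emph{Cohen--Macaulay
modules on hypersurface singularities II}, Invent. Math. \textbf{88} (1987),
165--182.

\bibitem{CMPST}
J. Carvajal-Rojas, L. Ma, T. Polstra, K. Schwede, and K. Tucker, \emph{Covers
of rational double points in mixed characteristic}, arXiv:1908.01416.

\bibitem{DKLO}
S. Dey, K. Kimura, J. Liu, and Y. Otake, \emph{On local rings of finite syzygy
representation type}, preprint (2025), arXiv:2507.17097.

\bibitem{Eis}
D. Eisenbud, \emph{Homological algebra on a complete intersection, with an
application to group representations}, Trans. Amer. Math. Soc. \textbf{260}
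(1980), 35--64.

\bibitem{GK}
G.-M. Greuel and H. Kr\"oning, \emph{Simple singularities in positive
characteristic}, Math. Z. \textbf{203} (1990), 339--354.

\bibitem{Hap}
D. Happel, \emph{Triangulated categories in the representation theory of
finite-dimensional algebras}, London Math. Soc. Lecture Note Ser., vol. 119,
Cambridge University Press, 1988.

\bibitem{Her}
J. Herzog, \emph{Ringe mit nur endlich vielen Isomorphieklassen von maximalen,
unzerlegbaren Cohen--Macaulay-Moduln}, Math. Ann. \textbf{233} (1978), 21--34.

\bibitem{HW}
C. Huneke and R. Wiegand, \emph{Tensor products of modules, rigidity and local
cohomology}, Math. Scand. \textbf{81} (1997), 161--183.

\bibitem{IT}
O. Iyama and R. Takahashi, \emph{Tilting and cluster tilting for quotient
singularities}, Math. Ann. \textbf{356} (2013), 1065--1105.

\bibitem{KST}
H. Kajiura, K. Saito, and A. Takahashi, \emph{Matrix factorizations and
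representations of quivers II: type ADE case}, Adv. Math. \textbf{211} (2007),
327--362.

\bibitem{Kno}
H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I},
Invent. Math. \textbf{88} (1987), 153--164.

\bibitem{LW}
G.~J. Leuschke and R. Wiegand, \emph{Cohen--Macaulay representations}, Math.
Surveys Monogr., vol. 181, American Mathematical Society, 2012.

\bibitem{Lip}
J. Lipman, \emph{Rational singularities, with applications to algebraic
surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969),
195--279.

\bibitem{Sol}
{\O}. Solberg, \emph{Hypersurface singularities of finite Cohen--Macaulay
type}, Proc. London Math. Soc. (3) \textbf{58} (1989), 258--280.

\bibitem{Svo}
Y. Svoray, \emph{ADE classification of hypersurface singularities over local
rings}, preprint (2025), arXiv:2509.15396.

\bibitem{Yos}
Y. Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, London
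Math. Soc. Lecture Note Ser., vol. 146, Cambridge University Press, 1990.

\end{thebibliography}

\end{document}
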